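\documentclass{amsart}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gd}{Gd}
\DeclareMathOperator{\im}{Im}
\newcommand{\Db}{\mathrm{D}^{\mathrm b}}
\newcommand{\Kn}{K_{\mathrm{num}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
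\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}

\title[A Short Proof of the Reachability Theorem]{A Short Proof of the
Reachability Theorem for the Global Dimension Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of a theorem of Wu and Zhang on a smooth
projective variety $X$ of dimension $n$. It says that the global dimensions of
stability conditions on $X$ have infimum $n$, that this is a minimum if $-K_X$
is ample, that $n$ is the only value if $K_X\in\Pic^0(X)$, and that there is no
minimum if $K_X$ is big and nef. Beyond standard facts, we use only Li's
construction of stability conditions, and the last two assertions do not need
it. The same arguments apply when $-K_X$ is semiample instead of ample, and when
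the Kodaira dimension is positive instead of $K_X$ being big and nef.
\end{abstract}
\maketitle

\section{Introduction}
A Bridgeland stability condition $\sigma$ assigns a real phase to each of its
semistable objects, and a nonzero morphism between such objects never lowers the
phase \cite{Bri}. The global dimension $\gldim(\sigma)$ of Ikeda--Qiu
\cite{IQ,Qiu} records by how much a nonzero morphism can raise it. Its infimum
over all stability conditions is an invariant of the category, denoted by $\Gd$.

\subsection{Motivations}
Let $X$ be a smooth projective variety. Kikuta--Ouchi--Takahashi \cite{KOT}
showed that $\Gd\Db(X)\ge\dim X$, and decided for curves whether this bound is
attained. After Li \cite{Li} had constructed stability conditions in every
dimension, Wu--Zhang \cite[Theorem~1.1]{WZ} proved that $\Gd\Db(X)=\dim X$ and
settled the question of attainment in three cases.

Each case has its own machinery in \cite{WZ}. For $-K_X$ ample, the twist by
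$K_X$ is identified with a fractional translation in Li's two-parameter family,
and monotonicity along such translations is proved with isogenies. For
$K_X\in\Pic^0(X)$, the result is deduced from Polishchuk's invariance theorem
\cite{Pol}, which rests on the theory of sheaves of $t$-structures. For $K_X$
big and nef, the proof is an induction on the dimension. It uses the
basepoint-free theorem, a vanishing theorem, restriction of stability conditions
to divisors, and the classification of stability conditions on curves. Our aim
is to replace each of the three by a short direct argument.

\subsection{Main results}
We prove the following statement, which contains \cite[Theorem~1.1]{WZ}.

\begin{theorem}[Theorem~\ref{thm:variety}]\label{thm:intro}
Every smooth complex projective variety $X$ of dimension $n\ge1$ satisfies
$\Gd\Db(X)=n$. In addition:
\begin{enumerate}
\item if $-K_X$ is semiample, for instance ample, then $\gldim(\sigma)=n$ for
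some $\sigma\in\Stab(X)$;
\item if $K_X\in\Pic^0(X)$, then $\gldim(\sigma)=n$ for all
$\sigma\in\Stab(X)$;
\item if $\kappa(X)\ge1$, for instance if $K_X$ is big and nef, then
$\gldim(\sigma)>n$ for all $\sigma\in\Stab(X)$.
\end{enumerate}
\end{theorem}

By Serre duality, $\gldim(\sigma)-n$ measures how far tensoring by $K_X^{-1}$
can lower phases. There is then one idea for each case.
\begin{enumerate}
\item The class of a semiample line bundle is a positive combination of classes
of globally generated vector bundles. The central charge transfers a phase
inequality from these bundles to the line bundle.
\item In a family of objects over a curve, if one member lies in a suitable
heart, then the amounts by which the others fail to do so have a finite sum.
Hence only countably many fail.
\item If tensoring by $L$ never raises phases, then the relation $st=ts$
prevents $L$ from having two independent sections $s,t$.
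\end{enumerate}

Our proof of the equality $\Gd\Db(X)=n$ is a shortened form of
\cite[Proposition~3.11]{WZ}, and we claim no novelty for the estimates in
Section~\ref{sec:phase}. The use of resolutions there goes back to \cite{Li};
see also \cite[Lemma~3.6]{WZ}. Versions of these estimates appear in
\cite[Theorem~2.4]{CF} and \cite[Lemma~3.1 and Proposition~3.2]{ZLi}. The
related problem of stability conditions on total spaces of anti-ample line
bundles is solved in \cite{LLL}. Other borrowed ideas are credited where they
are used.

\subsection{Contents}
Section~\ref{sec:pre} fixes the notation. In Section~\ref{sec:varieties}, we
estimate the effect of tensor products on phases, prove the Bayer property for
semiample classes, and establish Theorem~\ref{thm:intro}.

\section{Preliminaries}\label{sec:pre}
Throughout, $X$ is a smooth connected complex projective variety of dimension
$n\ge1$, with a fixed embedding $\iota\colon X\hookrightarrow\PP^N$. Functors are
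derived. The tensor product makes $\Kn(X)_\R$ a finite-dimensional commutative
algebra, in which classes of rank zero are nilpotent.

\subsection{Bridgeland stability conditions}
Let $v\colon\Kn(X)\twoheadrightarrow\Lambda$ be a quotient lattice. A
\emph{pre-stability condition} $\sigma=(\cP,Z)$ is a slicing $\cP$ of $\Db(X)$ in
the sense of \cite{Bri}, together with a homomorphism $Z\colon\Lambda\to\C$ such
that $Z(E)\in\R_{>0}e^{\ii\pi\phi}$ for $0\ne E\in\cP(\phi)$. It is a
\emph{stability condition} if it has the support property, that is, if
$\|v(E)\|/|Z(E)|$ is bounded on semistable objects. The abelian categories
$\cP(\phi)$ then have finite length, so every object is an iterated extension of
stable ones. A stable object $E$ has $\End(E)=\C$.

We write $\phi^+(E)$ and $\phi^-(E)$ for the phases of the first and last
Harder--Narasimhan (HN) factors of $E\neq0$. For an interval $I$, the category
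$\cP(I)$ of objects whose HN phases lie in $I$ is closed under extensions and
direct summands, and
\[
\Hom(E,F)\ne0\quad\Longrightarrow\quad\phi^-(E)\le\phi^+(F).
\]
The distance $d(\cP,\cP')$ is the supremum of
$|\phi^\pm_{\cP}(E)-\phi^\pm_{\cP'}(E)|$ over all $E\ne0$.

As in \cite{WZ}, the lattice may be the one supplied by a construction, and we
suppress it from the notation $\Stab(X)$. Our assertions about all stability
conditions hold for every $\Lambda$. Remark~\ref{rem:support} shows that
Theorem~\ref{thm:intro} also holds if one insists on $\Lambda=\Kn(X)$.

\subsection{The global dimension function}
For a pre-stability condition $\sigma$, put
\[
\gldim(\sigma):=\sup\{\phi(F)-\phi(E)\mid E,F\text{ semistable},\
\Hom(E,F)\ne0\}.
\]
The infimum of $\gldim$ on $\Stab(X)$ is $\Gd\Db(X)$. It is said to be
\emph{reachable} when it is a minimum.

\section{Reachability on smooth projective varieties}\label{sec:varieties}
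We first express the global dimension through the effect of tensor products on
phases, and bound this effect for Li's stability conditions. We then treat
semiample line bundles. The last subsection adds two results on arbitrary
stability conditions and completes the proof.

\subsection{Phase drop and induced stability conditions}\label{sec:phase}
\begin{definition}
The \emph{phase drop} of a nonzero vector bundle $V$ with respect to a
pre-stability condition $\sigma$ is
\[
\delta(V)=\delta_\sigma(V):=\sup\{\phi(A)-\phi(B)\mid A,B\text{ semistable},\
\Hom(A\otimes V,B)\ne0\}.
\]
\end{definition}

\begin{lemma}[{cf.\ \cite[Lemma~4.1]{KOT}, \cite[Lemma~3.12]{WZ}}]
\label{lem:drop}
The phase drop has the following properties.
\begin{enumerate}
\item For every nonzero object $E$,
\[
\phi^-(E\otimes V)\ge\phi^-(E)-\delta(V),\qquad
\phi^+(E\otimes V^\vee)\le\phi^+(E)+\delta(V).
\]
In each inequality, $\delta(V)$ is the least constant that works for all $E$.
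\item $\delta(V)\ge0$ and $\delta(V\otimes W)\le\delta(V)+\delta(W)$.
\item $\gldim(\sigma)=n+\delta(K_X^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The object $E\otimes V$ has a nonzero map to its last HN factor $B$. Hence
$\Hom(A\otimes V,B)\ne0$ for some HN factor $A$ of $E$, which gives the first
inequality. Its constant is optimal because $\Hom(A\otimes V,B)\ne0$ forces
$\phi^-(A\otimes V)\le\phi(B)$. The second inequality is dual, since
$\Hom(A\otimes V,B)=\Hom(A,B\otimes V^\vee)$. Part (2) follows from (1), taking
$E=\OO_x$ for the first assertion. Part (3) is Serre duality in the form
$\Hom(B,A[n])\cong\Hom(A\otimes K_X^{-1},B)^\vee$.
\end{proof}

For a line bundle $L$, the equality $\delta_\sigma(L)=0$ is thus the \emph{Bayer
property}, written $\sigma\lessapprox\sigma\otimes L$ in \cite{Li,WZ}.

For a finite morphism $f$ of smooth projective varieties, the pair
$f^\sharp\sigma$ has slices $\{E\mid f_*E\in\cP(\phi)\}$ and charge $Z\circ f_*$.
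The pair $f_\sharp\sigma$ is defined in the same way with $f^*$. When such a pair
is a pre-stability condition, the functor that defines it carries HN filtrations
to HN filtrations, and so preserves $\phi^\pm$.

Let $Y$ be the $N$-th power of an elliptic curve, let $\nu_k\colon Y\to Y$ be
multiplication by $k$, and let $g\colon Y\to\PP^N$ be the quotient by
$(\Z/2\Z)^N\rtimes\mathfrak S_N$. The following construction, which builds on
\cite{Liu} and is also the starting point of \cite{WZ}, is our one external
input.

\begin{theorem}[{\cite{Li}}]\label{thm:Li}
There are stability conditions $\sigma^{a,b}=(\cP^{a,b},Z^{a,b})$ on $Y$, for
$(a,b)\in\QQ_{>0}\times\QQ$, such that:
\begin{enumerate}
\item $Z^{a,b}(\OO_y)=-1$ for $y\in Y$, and $d(\cP^{1,b},\cP^{1,0})\to0$ as
$b\to0$;
\item $\nu_k^\sharp\cP^{a,b}=\cP^{k^2a,k^2b}$ and
$\cP^{a,b}\otimes g^*\OO(1)=\cP^{a,b+2}$;
\item $\tau=g_\sharp\sigma^{a,b}$ is a stability condition on $\PP^N$, with
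lattice $K_0(\PP^N)$, and $\delta_\tau(\OO(1))=0$.
\end{enumerate}
Moreover, there is an integer $M\ge1$, depending only on $\iota$, such that
$\iota^\sharp\tau\in\Stab(X)$ for every $\tau\in\Stab(\PP^N)$ with
$\delta_\tau(\OO(1))=0$ and $\delta_\tau(\OO(-M))<1$.
\end{theorem}

In \cite{Li}, part (1) is Theorem~5.2 and the first step of the proof of
Proposition~5.4; see also \cite[Proposition~4.5]{LLL}. Part (2) is
\cite[(5.4) and (5.6)]{Li}, as $g^*\OO(1)$ is twice the product polarization.
The rest is \cite[Lemma~2.3 and Theorems~6.3 and~6.5]{Li}.

\begin{corollary}\label{cor:sequence}
There is a sequence $\sigma_k\in\Stab(X)$ with
$\varepsilon_k:=\delta_{\sigma_k}(\OO_X(-1))\to0$.
\end{corollary}

\begin{proof}
Put $\tau_k=g_\sharp\sigma^{k^2,0}$. For $0\ne F\in\Db(\PP^N)$ and
$G=\nu_{k*}g^*F$, Theorem~\ref{thm:Li}(2) gives
\[
\phi^-_{\tau_k}(F)=\phi^-_{\cP^{1,0}}(G),\qquad
\phi^-_{\tau_k}(F(-1))=\phi^-_{\cP^{k^2,2}}(g^*F)=\phi^-_{\cP^{1,2/k^2}}(G).
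\]
Hence $\delta_{\tau_k}(\OO(-1))\le d(\cP^{1,0},\cP^{1,2/k^2})\to0$. In particular
$\delta_{\tau_k}(\OO(-M))<1$ for $k\gg0$, so $\sigma_k:=\iota^\sharp\tau_k$ is a
stability condition. The projection formula gives
$\varepsilon_k\le\delta_{\tau_k}(\OO(-1))$.
\end{proof}

We fix this sequence. Until Remark~\ref{rem:support}, we use nothing about it
except that $\varepsilon_k\to0$.

\begin{lemma}\label{lem:resolution}
For every nonzero vector bundle $V$, we have $\delta_{\sigma_k}(V)\to0$. If $V$
is globally generated, then $\delta_{\sigma_k}(V)=0$ for $k\gg0$.
\end{lemma}

\begin{proof}
Take an exact sequence $P_n\to\dots\to P_0\to V\to0$, where $P_j$ is a sum of
copies of $\OO_X(-d_j)$ with $d_j\ge0$, and $d_0=0$ if $V$ is globally generated.
The complex $P=[P_n\to\dots\to P_0]$ has cohomology $V$ in degree $0$, a sheaf
$R$ in degree $-n$, and no other cohomology. As $\Ext^{n+1}(V,R)=0$, the bundle
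$V$ is a direct summand of $P$ (a standard device; cf.\ \cite{Orl}). Thus
$E\otimes V$ is a summand of an iterated extension of the objects
$E\otimes P_j[j]$, for every $E$. By Lemma~\ref{lem:drop},
\[
0\le\delta_{\sigma_k}(V)\le\max_{0\le j\le n}(d_j\varepsilon_k-j),
\]
and the right-hand side equals $d_0\varepsilon_k$ for $k\gg0$.
\end{proof}

\subsection{Bayer property for semiample classes}
A semiample line bundle may have no sections, but its class can be written in
terms of globally generated bundles. The proof uses the classical integral
formula for fractional powers, familiar from the theory of operator monotone
functions.

\begin{lemma}\label{lem:positive}
If $L$ is a semiample line bundle, there are nonzero globally generated vector
bundles $V_0,\dots,V_r$ and real numbers $c_j>0$ with $[L]=\sum_jc_j[V_j]$ in
$\Kn(X)_\R$.
\end{lemma}

\begin{proof}
Choose $m\ge2$ such that $L^m$ is globally generated. Generating sections give
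an exact sequence of vector bundles
$0\to L^{-m}\to\OO_X^{\oplus(r+1)}\to Q\to0$. The bundles $V_j=\bigwedge^jQ$,
$0\le j\le r$, are globally generated. Taking exterior powers of the sequence,
we get $(1+u[L]^{-m})\sum_ju^j[V_j]=(1+u)^{r+1}$. With $u=t^m$ and $t\ge0$, this
reads
\begin{equation}\label{eq:resolvent}
\frac1{1+t^m[L]^{-m}}=\sum_{j=0}^r\frac{t^{mj}}{(1+t^m)^{r+1}}\,[V_j].
\end{equation}
For real $y>0$, rescaling $t$ shows that
\[
\int_0^\infty\frac{dt}{1+t^my^{-m}}=y\int_0^\infty\frac{dt}{1+t^m}.
\]
Near $y=1$, each $y$-derivative of the left integrand is bounded by a constant
times $(1+t^m)^{-1}$, so we may compare Taylor coefficients at $y=1$ under the
integral sign. Since $[L]-1$ is nilpotent, the identity therefore holds for
$y=[L]$. Integrating \eqref{eq:resolvent} over $t\in[0,\infty)$ proves the lemma.
\end{proof}

The next argument is modeled on the proof of \cite[Lemma~6.4]{Bri}. For ample
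$L$, the existence of a stability condition with the Bayer property is
\cite[Theorem~3.8]{WZ}.

\begin{theorem}\label{thm:bayer}
If $L$ is a semiample line bundle, then $\delta_{\sigma_k}(L)=0$ for $k\gg0$.
\end{theorem}

\begin{proof}
Write $[L]=\sum c_j[V_j]$ as in Lemma~\ref{lem:positive}. By
Lemma~\ref{lem:resolution}, for $k\gg0$ the stability condition
$\sigma_k=(\cP,Z)$ satisfies
\[
\delta(L^{-1})<1,\qquad\delta(V_j)=0,\qquad\delta(L\otimes V_j^\vee)<1
\qquad(0\le j\le r).
\]
Suppose that $\psi:=\phi^-(E\otimes L)<\phi^-(E)$ for some $E$. Take the triangle
$A\to E\otimes L\to B$ with $A\in\cP(>\psi)$ and $0\ne B\in\cP(\psi)$. In the
triangle
\[
E\longrightarrow B\otimes L^{-1}\longrightarrow A\otimes L^{-1}[1],
\]
both outer terms lie in $\cP(>\psi)$, as $\delta(L^{-1})<1$. Hence so does
$B\otimes L^{-1}$. The other two bounds now give
\[
0\neq B_j:=B\otimes L^{-1}\otimes V_j\in\cP((\psi,\psi+1)),
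\]
so $\im(e^{-\ii\pi\psi}Z(B_j))>0$ for all $j$. This is impossible, because
$\sum c_jZ(B_j)=Z(B)\in\R e^{\ii\pi\psi}$.
\end{proof}

\subsection{Reachability theorem}
We restate the main result and then prove the remaining ingredients.

\begin{theorem}\label{thm:variety}
We have $\Gd\Db(X)=n$. In addition:
\begin{enumerate}
\item if $-K_X$ is semiample, this value is reachable;
\item if $K_X\in\Pic^0(X)$, every stability condition has global dimension $n$;
\item if $\kappa(X)\ge1$, in particular if $K_X$ is big and nef, this value is
not reachable.
\end{enumerate}
\end{theorem}

The following lemma is an elementary substitute for the open heart property of
Abramovich--Polishchuk \cite{AP}. The idea of pushing forward twists of the
family comes from their work.

\begin{lemma}\label{lem:countable}
Let $\A$ be the heart of a bounded $t$-structure on $\Db(X)$, and suppose that
some homomorphism $\ell\colon K_0(X)\to\R$ is positive on all nonzero objects of
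$\A$. Let $C$ be a smooth connected projective curve and
$\cE\in\Db(X\times C)$. If one fiber $\cE_o$ lies in $\A$, then $\cE_t\in\A$ for
all but countably many $t\in C$.
\end{lemma}

\begin{proof}
Put $\mu(F)=\sum_{j\ne0}\ell(H^j_\A(F))\ge0$. This function vanishes exactly on
$\A$ and is additive on direct sums. By the long exact cohomology sequence,
$\mu(F)\le\mu(F')+\mu(F'')$ for every triangle $F'\to F\to F''$. Let
$\Phi\colon\Db(C)\to\Db(X)$ be the integral functor with kernel $\cE$, so that
$\Phi(\OO_t)=\cE_t$.

Any finite set $S\subset C$ is contained in a reduced divisor $D$ linearly
equivalent to a multiple $eo$ of $o$, because $eo-S$ is very ample for $e\gg0$.
We obtain two exact sequences
\[
0\to\OO_C\to\OO_C(D)\to\bigoplus_{t\in D}\OO_t\to0,\qquad
0\to\OO_C\to\OO_C(D)\to\OO_{eo}\to0.
\]
The object $\Phi(\OO_{eo})$ is an iterated extension of copies of $\cE_o$, so it
lies in $\A$. Using the two sequences in turn, we find
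\[
\sum_{t\in S}\mu(\cE_t)\le\mu(\Phi\OO_C(D))+\mu(\Phi\OO_C[1])
\le\mu(\Phi\OO_C)+\mu(\Phi\OO_C[1]).
\]
This bound does not depend on $S$, so only countably many $\mu(\cE_t)$ are
nonzero.
\end{proof}

For stability conditions, the next statement is due to Polishchuk
\cite[Corollary~3.5.2]{Pol}, as is the idea of deducing invariance from openness.

\begin{proposition}\label{prop:pic}
If $L\in\Pic^0(X)$, then $\delta_\sigma(L)=0$ for every pre-stability condition
$\sigma$.
\end{proposition}

\begin{proof}
Let $A,B$ be semistable with $\phi(A)>\phi(B)$. We must show that
$\Hom(A\otimes L,B)=0$. Since $\Lambda$ is countable, there is
$\theta\in(\phi(B),\phi(A))$ with $\cP(\theta)=0$. Then
$\ell=\im(e^{-\ii\pi\theta}Z)$ is positive on the nonzero objects of
$\A=\cP((\theta,\theta+1])$, and $A\in\A[p]$, $B\in\A[q]$ with $p\ge0>q$.

Join $\OO_X$ and $L^{-1}$ by an irreducible projective curve in $\Pic^0(X)$, and
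pull back a Poincar\'e bundle to its normalization $C$. (If $L$ is trivial, there
is nothing to prove.) This gives a family of line bundles $(M_t)_{t\in C}$
containing $\OO_X$ and $L^{-1}$. The family $A\otimes L\otimes M_t$ contains $A$,
and the family $B\otimes M_t$ contains $B$. As $C$ is uncountable,
Lemma~\ref{lem:countable} yields a point $t$ with both
$A\otimes L\otimes M_t\in\A[p]$ and $B\otimes M_t\in\A[q]$. Therefore
\[
\Hom(A\otimes L,B)=\Hom(A\otimes L\otimes M_t,B\otimes M_t)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:pencil}
Let $L$ be a line bundle. If $\delta_\sigma(L^{-1})=0$ for some stability
condition $\sigma$, then $h^0(X,L)\le1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:drop}, tensoring by $L$ preserves each $\cP(\le\phi)$. Some
stable factor $E$ of $\OO_X$ has nonzero rank; let $\phi$ be its phase. A nonzero
section of $L$ induces a map $E\to E\otimes L$ that is an isomorphism at the
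generic point, where $E$ is nonzero. So $H^0(X,L)\to\Hom(E,E\otimes L)$ is
injective.

Suppose that $s,t\in H^0(X,L)$ are linearly independent, and form the triangle
\begin{equation}\label{eq:pencil}
E^{\oplus2}\xrightarrow{\ (s,t)\ }E\otimes L\longrightarrow R.
\end{equation}
We claim that $R\in\cP(\le\phi)$. Since $E\otimes L\in\cP(\le\phi)$, there is a
triangle $G\to E\otimes L\to G'$ with $G\in\cP(\phi)$ and $G'\in\cP(<\phi)$. The
map $(s,t)$ lifts to $u\colon E^{\oplus2}\to G$. If $u$ had a nonzero kernel in
$\cP(\phi)$, that kernel would contain a copy of the simple object $E$. As
$\End(E)=\C$, a nontrivial linear combination of $s$ and $t$ would then act as
zero on $E$, which we have excluded. So $u$ is injective. By the octahedral
axiom, $R$ is an extension of $G'$ by $\operatorname{coker}u\in\cP(\phi)$, which
proves the claim.

It follows that $R\otimes L\in\cP(\le\phi)$, so $\Hom(E,R\otimes L[-1])=0$.
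Tensoring \eqref{eq:pencil} by $L$, we see that
\[
\Hom(E,E\otimes L)^{\oplus2}\longrightarrow\Hom(E,E\otimes L^2),\qquad
(\alpha,\beta)\longmapsto s\alpha+t\beta
\]
is injective. But it sends $(t,-s)\ne0$ to $st-ts=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:variety}]
By Lemma~\ref{lem:drop}, $\gldim(\sigma)=n+\delta_\sigma(K_X^{-1})\ge n$ for
every $\sigma$. Lemma~\ref{lem:resolution} gives $\gldim(\sigma_k)\to n$, so
$\Gd\Db(X)=n$. Parts (1) and (2) are Theorem~\ref{thm:bayer} and
Proposition~\ref{prop:pic} for $L=K_X^{-1}$.

For (3), suppose that $\gldim(\sigma)=n$. Then $\delta_\sigma(K_X^{-m})=0$ for
all $m\ge1$ by Lemma~\ref{lem:drop}. Proposition~\ref{prop:pencil} gives
$h^0(X,K_X^m)\le1$ for all $m\ge1$, that is, $\kappa(X)\le0$. Finally, if $K_X$
is big, then $\kappa(X)=n\ge1$.
\end{proof}

\begin{remark}\label{rem:support}
The theorem also holds with the lattice fixed to be $\Kn(X)$, because
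$\sigma_k=(\cP,Z)$ has the support property on $\Kn(X)$ for $k\gg0$. Full
numerical support for Li's construction is due to Cheng \cite{Cheng}. Here is a
direct verification.

Choose finitely many vector bundles $V_j$ whose classes span $\Kn(X)_\R$. Choose
exact sequences of nonzero vector bundles $0\to W_j\to P_j\to V_j\to0$, with
$P_j$ a sum of powers of $\OO_X(1)$. For $k\gg0$, the bundles $V_j$, $W_j$ and
their duals have phase drop at most $1/4$. If $E$ is semistable, then
$Z(E\otimes V_j)$ and $Z(E\otimes W_j)$ lie in a common sector of angle $\pi/2$,
and so
\[
|Z(E\otimes V_j)|\le|Z(E\otimes P_j)|\le c\,|Z(E)|
\]
with $c$ independent of $E$. The second inequality is the support property of
$\tau_k$, since $Z(E\otimes P_j)$ is a linear function of
$[\iota_*E]\in K_0(\PP^N)$.

It remains to see that $\xi\mapsto\max_j|Z(\xi\cdot[V_j])|$ is a norm on
$\Kn(X)_\R$. The pairing $(\xi,\eta)\mapsto\chi(\xi\eta)$ is nondegenerate, so
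$Z=\chi(\gamma\cdot{-})$ for some $\gamma\in\Kn(X)_\C$. The rank of $\gamma$ is
$Z(\OO_x)=-\deg g\ne0$, so $\gamma$ is invertible. If $Z(\xi\cdot[V_j])=0$ for all
$j$, then $\gamma\xi=0$, and hence $\xi=0$.
\end{remark}

\begin{remark}
Proposition~\ref{prop:pic} does not use the support property. Thus, if
$K_X\in\Pic^0(X)$, every numerical pre-stability condition has global dimension
$n$. In that setting, \cite[Section~3.4]{WZ} obtains reachability only.
\end{remark}

\begin{thebibliography}{LLL+26}

\bibitem[AP06]{AP}
D.~Abramovich and A.~Polishchuk,
\emph{Sheaves of $t$-structures and valuative criteria for stable complexes},
J. Reine Angew. Math. \textbf{590} (2006), 89--130.

\bibitem[Bri07]{Bri}
T.~Bridgeland, \emph{Stability conditions on triangulated categories},
Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[Che26]{Cheng}
Y.~Cheng, \emph{A remark on the full support property}, arXiv:2608.14540.

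\bibitem[CF26]{CF}
Y.~Cheng and S.~Feyzbakhsh, \emph{Stability conditions on threefolds},
arXiv:2607.04788.

\bibitem[IQ23]{IQ}
A.~Ikeda and Y.~Qiu,
\emph{$q$-Stability conditions on Calabi--Yau-$\mathbb X$ categories},
Compos. Math. \textbf{159} (2023).

\bibitem[KOT21]{KOT}
K.~Kikuta, G.~Ouchi and A.~Takahashi,
\emph{Serre dimension and stability conditions}, Math. Z. \textbf{299} (2021).

\bibitem[Li26]{Li}
Chunyi Li, \emph{A remark on stability conditions on smooth projective
varieties}, arXiv:2601.22994.

\bibitem[LLL+26]{LLL}
Chunyi Li, Zhiyu Liu, Ziqi Liu, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao,
\emph{Stability conditions and moduli spaces on projective families},
arXiv:2607.28411.

\bibitem[LiZ26]{ZLi}
Zhirui Li, \emph{Stability conditions on twisted derived categories I: Existence
and full numerical support}, arXiv:2611.16953.

\bibitem[Liu21]{Liu}
Y.~Liu, \emph{Stability conditions on product varieties},
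J. Reine Angew. Math. \textbf{770} (2021), 135--157.

\bibitem[Orl09]{Orl}
D.~Orlov, \emph{Remarks on generators and dimensions of triangulated
categories}, Mosc. Math. J. \textbf{9} (2009).

\bibitem[Pol07]{Pol}
A.~Polishchuk, \emph{Constant families of $t$-structures on derived categories of
coherent sheaves}, Mosc. Math. J. \textbf{7} (2007), 109--134.

\bibitem[Qiu23]{Qiu}
Y.~Qiu, \emph{Global dimension function on stability conditions and Gepner
equations}, Math. Z. \textbf{303} (2023).

\bibitem[WZ26]{WZ}
D.~Wu and N.~Zhang, \emph{The global dimension function on stability manifolds},
arXiv:2608.28187.

\end{thebibliography}
\end{document}
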